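\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,mathtools,paralist}

\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\scalar}[2]{(#1\mid#2)}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\title[A short proof of trace norm convergence]{A short proof of trace norm convergence for semigroups associated with generalised elliptic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$j$-elliptic forms, Mosco convergence, Gibbs semigroups, Ultra-contractivity}
\subjclass[2020]{Primary: 47D06; Secondary: 47A07, 47B10}

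\begin{document}

\begin{abstract}
Mugnolo and Nittka proved that if a Mosco convergent sequence of positive
$j$-elliptic forms lies above a form with a Sobolev embedding and a truncation
property, then the semigroups converge in trace norm, even as operators into
spaces of more regular functions. We give a short proof from textbook operator
theory. A single differential inequality replaces the theory of
ultra-contractivity, and the factorisation of a difference of squares replaces
the convergence and interpolation theorems for Schatten classes. The
compactness assumption on the space of regular functions is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Umberto Mosco, strong convergence of self-adjoint semigroups
can be read off from their quadratic forms, cf.~\cite{Mos94}. For quantities
such as the heat trace one needs convergence in a much finer topology. Delio
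Mugnolo and Robin Nittka~\cite{MugNit12} obtained a criterion for this in the
setting of the $j$-elliptic forms of Wolfgang Arendt and Tom ter
Elst~\cite{AreEls12}. Their main result~\cite[Thm.~3.7 and Cor.~3.8]{MugNit12}
may be paraphrased as follows.
\begin{quotation}
Over a finite measure space, a common lower bound with a Sobolev embedding and
a truncation property turns Mosco convergence of forms into trace norm
convergence of semigroups. If the semigroups map uniformly into a smaller
Hilbert space, the convergence holds with values in every interpolation space
strictly in between.
\end{quotation}

Their proof, which is the only one known to us, rests on five substantial
results. These are the invariance criterion of El Maati Ouhabaz, in the version
of~\cite{AreEls12}; the theorem that $L^\infty$-contractivity and a Sobolev
embedding imply ultra-contractivity~\cite{Var85,Ouh05}; Hedy Attouch's theorem
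on convergence of subdifferentials~\cite{Att84}; a convergence lemma for Gibbs
semigroups due to Valentin A.\ Zagrebnov~\cite{Zag80}; and an interpolation
theorem for Schatten class operators~\cite{Gap74}. Our proof uses none of them,
and no lemma of~\cite{MugNit12}.

In Section~2 we deal with the forms. The main point is
Proposition~\ref{prop:gibbs}: if $B$ is the operator of the lower bound, then
the orbits of $e^{-t(1+B)}$ reach the unit ball of $L^\infty$ in finite time.
This gives ultra-contractivity in one step, without an invariance criterion,
duality or iteration. Combining H\"older's and Sobolev's inequalities in a
differential inequality is the method of John Nash~\cite{Nas58}. Testing with
truncations goes back to Ennio De Giorgi and Guido Stampacchia, and Maria
Michaela Porzio~\cite{Por09} derived ultra-contractive bounds from energy
inequalities for the truncations at all levels. Here one level suffices,
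because the shift from $B$ to $1+B$ supplies the $L^1$-norm that Nash's
argument needs.

In Section~3 we prove convergence in operator norm by a finite rank
approximation, and then improve both the norm and the target space by means of
the identity $S^2-T^2=(S-T)S+T(S-T)$. For operators on a single Hilbert space
this splitting is the \emph{lifting} argument known from product formulae for
Gibbs semigroups, see~\cite[\S 5.4.1]{Zag19} and~\cite[\S 3]{Zag20}. We observe
that it also reduces the interpolation of Schatten classes to the interpolation
inequality for a single vector. The results of Mugnolo and Nittka are recovered,
under weaker assumptions, in Theorem~\ref{thm:lift} and
Corollary~\ref{cor:main}.

In Section~4, which is not needed for the proof, we treat an example from
homogenisation. It shows that the endpoint of the interpolation scale cannot be
reached.

\section{Positive generalised elliptic forms}

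All Hilbert spaces are complex. We write $a(u)\coloneqq a(u,u)$ for a
sesquilinear form $a$, and $R_A\coloneqq(1+A)^{-1}$ for a positive self-adjoint
operator $A$, so that $0\le R_A\le 1$.

\begin{defi}
Let $V$ and $H$ be Hilbert spaces, let $j\in\LL(V,H)$ have dense range, and let
$a$ be a continuous sesquilinear form on $V$. We call $(a,j)$ a \emph{positive
elliptic form} on $H$ with domain $V$ if, for some $\mu>0$,
\begin{equation}\label{eq:ell}
a(u)\ge0\quad\text{and}\quad a(u)+\|ju\|_H^2\ge\mu\|u\|_V^2
\qquad\text{for all }u\in V.
\end{equation}
Its \emph{associated operator} $A$ is defined as follows: $x\in D(A)$ and
$Ax=f$ if there is $u\in V$ with $ju=x$ and $a(u,v)=\scalar{f}{jv}$ for all
$v\in V$.
\end{defi}

These are the positive $j$-elliptic forms of~\cite{AreEls12,MugNit12}. They are
symmetric, and $A$ is a positive self-adjoint operator~\cite[\S 2]{AreEls12}.

\begin{defi}\label{def:mosco}
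Let $(a_n,j_n)$, $(a,j)$ and $(b,j')$ be positive elliptic forms on $H$ with
domains $V_n$, $V$ and $W$.

We write $(b,j')\le(a,j)$ if for each $u\in V$ there is $w\in W$ with $j'w=ju$
and $b(w)\le a(u)$.

We say that $(a_n,j_n)$ converges to $(a,j)$ \emph{in the sense of Mosco} if the
following hold.
\begin{enumerate}
\item[\rm(M1)] Whenever $u_n\in V_n$, $j_nu_n\rightharpoonup x$ and
$\liminf a_n(u_n)<\infty$, there is $u\in V$ with $ju=x$ and
$a(u)\le\liminf a_n(u_n)$.
\item[\rm(M2)] For each $u\in V$ there are $u_n\in V_n$ with $j_nu_n\to ju$ and
$\limsup a_n(u_n)\le a(u)$.
\end{enumerate}
\end{defi}

Both notions pass to the resolvents through Dirichlet's principle. The argument
is standard, cf.~\cite[Thm.~2.4.1]{Mos94}.

\begin{lemma}\label{lem:res}
Let $A_n$, $A$ and $B$ be associated with the forms in
Definition~\ref{def:mosco}.
\begin{enumerate}[(1)]
\item If $(b,j')\le(a,j)$, then $R_A\le R_B$.
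\item If $(a_n,j_n)$ converges to $(a,j)$ in the sense of Mosco, then
\begin{equation}\label{eq:weak}
\scalar{R_{A_n}f}{f}\to\scalar{R_Af}{f}\qquad\text{for all }f\in H.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $f\in H$ and put $F(v)\coloneqq2\Real\scalar{f}{jv}-\|jv\|^2-a(v)$. By the
definition of $A$ there is $u\in V$ with $ju=R_Af$ and
$a(u,v)+\scalar{ju}{jv}=\scalar{f}{jv}$ for all $v\in V$. Hence
$a(u)+\|ju\|^2=\scalar{R_Af}{f}\le\|f\|^2$ and
\[
\scalar{R_Af}{f}-F(v)=a(u-v)+\|j(u-v)\|^2\qquad\text{for all }v\in V.
\]
Thus $\scalar{R_Af}{f}=\max F=F(u)$, and (1) follows.

For (2), define $F_n$ and its maximiser $u_n$ in the same way. Condition (M2)
gives $\liminf\max F_n\ge F(u)$. Conversely, choose a subsequence along which
$F_n(u_n)$ tends to $\limsup\max F_n$ and $j_nu_n\rightharpoonup x$ for some
$x\in H$. Condition (M1) applies to subsequences as well, since the gaps can be
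filled with $v_n\in V_n$ such that $\|j_nv_n-x\|\le1/n$. As
$a_n(u_n)\le\|f\|^2$, it yields, together with weak lower semicontinuity of the
norm, some $v\in V$ with $\limsup\max F_n\le F(v)\le F(u)$.
\end{proof}

A \emph{Gibbs semigroup} is a $C_0$-semigroup whose operators are of trace
class at all positive times. For $u\in L^2(X)$ let
\[
Pu\coloneqq(|u|\wedge1)\sgn u .
\]
The map $P$ is continuous on $L^2(X)$, and $Pu$ is the point nearest to $u$ in
the set $\{h\in L^2(X):|h|\le1\}$.

\begin{prop}\label{prop:gibbs}
Let $X$ be a finite measure space and let $(b,j')$ be a positive elliptic form
on $L^2(X)$ with domain $W$ and associated operator $B$. Assume that
\begin{enumerate}
\item[\rm(S)] $j'(W)\subset L^q(X)$ for some $q>2$;
\item[\rm(T)] for each $v\in W$ there is $w\in W$ with $j'w=P(j'v)$ and
$\Real b(w,v-w)\ge0$.
\end{enumerate}
Then $e^{-tB}\in\LL(L^2(X),L^\infty(X))$ for all $t>0$, and $-B$ generates a
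Gibbs semigroup.
\end{prop}

\begin{proof}
For $f\in L^2(X)$ put
\[
u(t)\coloneqq e^{-t(1+B)}f,\qquad g\coloneqq u-Pu,\qquad y\coloneqq\|g\|_2^2 .
\]
By the nearest point property, for $r,s>0$,
\[
y(r)\le\|u(r)-Pu(s)\|_2^2
=y(s)+2\Real\scalar{u(r)-u(s)}{g(s)}+\|u(r)-u(s)\|_2^2 .
\]
Using this also with $r$ and $s$ interchanged, and the continuity of $g$, we get
$y'=2\Real\scalar{u'}{g}=-2\Real\scalar{Bu+u}{g}$ on $(0,\infty)$.

Fix a positive time. Choose $v\in W$ with $j'v=u$ and
$b(v,\cdot)=\scalar{Bu}{j'\,\cdot}$, take $w$ as in (T), and let
$z\coloneqq v-w$. Then $j'z=g$ and $\Real\scalar{Bu}{g}=\Real b(v,z)\ge b(z)$.
Moreover $u\overline g=|g|^2+|g|$ pointwise. Therefore
\[
y'\le-2E,\qquad\text{where }E\coloneqq b(z)+\|g\|_2^2+\|g\|_1 .
\]
The quantity $E$ controls two norms of $g$. Clearly $\|g\|_1\le E$. By (S), the
closed graph theorem and~\eqref{eq:ell}, also $\|g\|_q^2\le CE$, where $C>0$
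depends only on $(b,j')$ and $q$. Define $\alpha\in(0,1)$ by
$\frac12=\alpha+\frac{1-\alpha}{q}$. H\"older's inequality gives
\[
y\le\|g\|_1^{2\alpha}\|g\|_q^{2(1-\alpha)}\le C^{1-\alpha}E^{1+\alpha}.
\]
So $y'\le-c\,y^{1-\delta}$ with $\delta\coloneqq\frac{\alpha}{1+\alpha}$ and a
constant $c>0$ independent of $f$ and of time.

If $y(t)>0$, then $y>0$ on $[0,t]$, and integrating $(y^\delta)'\le-c\delta$
yields $c\delta t<y(0)^\delta\le\|f\|_2^{2\delta}$. Hence
$\|f\|_2^{2\delta}\le c\delta t$ forces $y(t)=0$, that is,
$\|u(t)\|_\infty\le1$. By linearity,
\[
\|e^{-tB}\|_{\LL(L^2,L^\infty)}\le K_t\coloneqq e^t(c\delta t)^{-1/(2\delta)}.
\]

We finish in the usual way. Let $f_1,\dots,f_N$ be orthonormal in $L^2(X)$.
Outside one null set, $|\sum_i\xi_ie^{-tB}f_i|\le K_t|\xi|$ holds for all $\xi$
in a countable dense subset of $\mathbb C^N$. Thus
$\sum_i|e^{-tB}f_i|^2\le K_t^2$ almost everywhere, and
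$\sum_i\|e^{-tB}f_i\|_2^2\le K_t^2|X|$. So $e^{-tB}$ is a Hilbert--Schmidt
operator, and its square $e^{-2tB}$ is of trace class.
\end{proof}

\section{Convergence results}

We denote by $\LL_p(H_1,H_2)$, $1\le p<\infty$, the Schatten class of compact
operators with $p$-summable singular values. Besides the spectral theorem and
the minimax principle we use the following textbook facts.
\begin{enumerate}
\item[(F1)] The $\LL_p$ are Banach spaces. Their norms decrease with $p$,
dominate the operator norm, and satisfy
$\|STU\|_{\LL_p}\le\|S\|\,\|T\|_{\LL_p}\|U\|$ and
$\|T^m\|_{\LL_1}\le\|T\|_{\LL_m}^m$ for $m\in\mathbb N$,
see~\cite[Ch.~2]{Sim05}.
\item[(F2)] Let $\tilde H$ be a Hilbert space which is densely embedded in $H$,
with $\|x\|_H\le\|x\|_{\tilde H}$. For $\theta\in(0,1)$ the complex
interpolation space $H_\theta\coloneqq[\tilde H,H]_\theta$ is a Hilbert space
with $\tilde H\hookrightarrow H_\theta\hookrightarrow H$, and
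\[
\|x\|_H\le\|x\|_{H_\theta}\le\|x\|_{\tilde H}^{1-\theta}\|x\|_H^\theta
\qquad\text{for all }x\in\tilde H,
\]
see~\cite[Ch.~1]{LioMag72}.
\item[(F3)] If $A$ is m-sectorial with vertex $\omega$ and semi-angle
$\vartheta<\frac\pi2$, then $e^{-zA}$ is holomorphic for
$|\arg z|<\frac\pi2-\vartheta$ and satisfies
$\|e^{-zA}\|\le e^{-\omega\Real z}$ there, see~\cite[Thm.~IX.1.24]{Kat95}.
\end{enumerate}
A sequence of operators is \emph{uniformly m-sectorial} if the same $\omega$
and $\vartheta$ serve for all its members. Every sequence of positive
self-adjoint operators has this property.

Our first step is an instance of the familiar principle that compactness
improves resolvent convergence, cf.~\cite{Mos94,VogVoi24}.

\begin{prop}\label{prop:norm}
Let $A_n$, $A$ and $B$ be positive self-adjoint operators on $H$. Assume
that~\eqref{eq:weak} holds, that $R_{A_n}\le R_B$ for all $n$, and that $-B$
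generates a Gibbs semigroup. Then for every $t>0$
\[
\|e^{-tA_n}-e^{-tA}\|_{\LL(H)}\to0
\qquad\text{and}\qquad
\|e^{-tA_n}\|_{\LL_1(H)}\le\|e^{-tB}\|_{\LL_1(H)}.
\]
\end{prop}

\begin{proof}
Let $\eps\in(0,1)$. As $e^{-B}$ is compact, the spectral projection $Q$ of
$R_B$ for $(\eps^2,1]$ has finite rank. If $R$ is one of the operators
$R_{A_n}$ or $R_A$, then $R^2\le R\le R_B$. Hence
$\|(1-Q)R\|=\|R(1-Q)\|\le\eps$, and so $\|R-QRQ\|\le2\eps$. In particular $R$ is
compact. On the finite-dimensional range of $Q$, \eqref{eq:weak} gives
$\|Q(R_{A_n}-R_A)Q\|\to0$. Thus $\limsup\|R_{A_n}-R_A\|\le4\eps$ for every
$\eps$, that is, $R_{A_n}\to R_A$ in norm.

Now $e^{-tA}=\varphi(R_A)$, and likewise for $A_n$ and $B$, where
$\varphi(r)\coloneqq e^{t-t/r}$ and $\varphi(0)\coloneqq0$. The first claim
follows because $\varphi$ is a uniform limit of polynomials on $[0,1]$. The
second follows because $\varphi$ is increasing and, by the minimax principle,
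the $i$-th largest eigenvalue of $R_{A_n}$ is at most that of $R_B$.
\end{proof}

We now pass to the trace norm and to a smaller target space at the same time.

\begin{theo}\label{thm:lift}
Let $A_n$, $A$ be uniformly m-sectorial operators on $H$, and let $\tilde H$ be
a Hilbert space which is continuously embedded in $H$. Assume that there are
$k\in\mathbb N$ and $C\ge0$ such that for all $n$
\begin{equation}\label{eq:emb}
D(A_n^k)\subset\tilde H\quad\text{and}\quad
\|x\|_{\tilde H}\le C\sum_{i=0}^k\|A_n^ix\|_H\quad\text{for all }x\in D(A_n^k).
\end{equation}
Let $p\in[1,\infty)$ and assume that, for every $t>0$, the sequence
$(e^{-tA_n})$ is bounded in $\LL_p(H)$ and converges to $e^{-tA}$ in $\LL(H)$.
Then
\[
\lim_{n\to\infty}e^{-tA_n}=e^{-tA}\qquad\text{in }\LL_1(H,H_\theta)
\]
for all $t>0$ and $\theta\in(0,1)$.
\end{theo}

\begin{proof}
By~\eqref{eq:emb} the space $\tilde H$ is dense in $H$, and after rescaling its
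norm we are in the situation of (F2). Fix $t>0$ and an integer $m\ge p$, and
put $s\coloneqq t/(m+1)$. By (F3) and Cauchy's estimates,
$\sup_n\|A_n^ie^{-sA_n}\|<\infty$ for each $i$. So $(e^{-sA_n})$ is bounded in
$\LL(H,\tilde H)$, and (F1) gives
\[
M\coloneqq\sup_n\|e^{-tA_n}\|_{\LL_1(H,\tilde H)}
\le\sup_n\|e^{-sA_n}\|_{\LL(H,\tilde H)}\|e^{-sA_n}\|_{\LL_p(H)}^m<\infty .
\]
Let $S\coloneqq e^{-tA_n}$ and $T\coloneqq e^{-tA_\ell}$. From
$S^2-T^2=(S-T)S+T(S-T)$ and (F1) we obtain
\begin{align*}
\|S^2-T^2\|_{\LL_1(H,H_\theta)}
&\le\|S-T\|_{\LL(H,H_\theta)}\|S\|_{\LL_1(H)}
 +\|T\|_{\LL_1(H,H_\theta)}\|S-T\|_{\LL(H)}\\
&\le2M\,\|S-T\|_{\LL(H,H_\theta)}\\
&\le(2M)^{2-\theta}\,\|S-T\|_{\LL(H)}^\theta ,
\end{align*}
where the last step is (F2) applied to the vectors $(S-T)f$. Hence
$(e^{-2tA_n})$ is a Cauchy sequence in $\LL_1(H,H_\theta)$. Its limit there
agrees with its limit in $\LL(H)$, which is $e^{-2tA}$.
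\end{proof}

\begin{rem}
Theorem~\ref{thm:lift} contains~\cite[Thm.~3.7]{MugNit12}. There the semigroups
are assumed to be Gibbs and to converge in $\LL_p(H)$, which implies both of
our assumptions on them, and the embedding of $\tilde H$ is assumed to be
compact. The conclusion there is convergence in $\LL_r(H,H_\theta)$ with
$\frac1r=\frac\theta p+1-\theta$, which follows from ours since $r\ge1$.
Letting $\ell\to\infty$ in the proof, we also obtain the rate
\[
\|e^{-2tA_n}-e^{-2tA}\|_{\LL_1(H,H_\theta)}
\le(2M)^{2-\theta}\|e^{-tA_n}-e^{-tA}\|_{\LL(H)}^\theta .
\]
\end{rem}

We arrive at the main result.

\begin{cor}\label{cor:main}
Let $X$ be a finite measure space and $H\coloneqq L^2(X)$. Let $(a_n,j_n)$,
$(a,j)$ and $(b,j')$ be positive elliptic forms on $H$ with associated
operators $A_n$, $A$ and $B$, and let $\tilde H$ be a Hilbert space which is
continuously embedded in $H$. Assume that
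\begin{itemize}
\item $(a_n,j_n)\to(a,j)$ in the sense of Mosco, or merely that~\eqref{eq:weak}
holds;
\item $(b,j')\le(a_n,j_n)$ for every $n$;
\item $(b,j')$ has the properties {\rm(S)} and {\rm(T)} of
Proposition~\ref{prop:gibbs};
\item the uniform embedding~\eqref{eq:emb} holds for some $k\in\mathbb N$.
\end{itemize}
Then for all $t>0$ and $\theta\in(0,1)$
\[
\lim_{n\to\infty}e^{-tA_n}=e^{-tA}\qquad\text{in }\LL_1(H,[\tilde H,H]_\theta),
\]
and therefore also in $\LL(H,[\tilde H,H]_\theta)$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:res} and Proposition~\ref{prop:gibbs} provide the assumptions of
Proposition~\ref{prop:norm}, which in turn provides those of
Theorem~\ref{thm:lift} with $p=1$.
\end{proof}

\begin{rems}
We compare this statement with~\cite[Cor.~3.8]{MugNit12}.
\begin{enumerate}[(1)]
\item There the forms have a common domain and $\tilde H$ is compactly embedded
in $H$. The order relation there asks for $b(w)\le a_n(u)$ for \emph{every} $w$
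with $j'w=j_nu$, whereas we need only one such $w$.
\item Mosco convergence is defined in~\cite[Thm.~3.1]{MugNit12} by two
conditions stated to be equivalent: strong resolvent convergence, and the pair
(M1), (M2). Each implies~\eqref{eq:weak}, so both are covered. In the preprint
(M2) is printed with $\liminf$, which has to be read as $\limsup$. Otherwise
the sequence $a,2a,a,2a,\dots$ would converge to $a$.
\item Property (T) is printed there with $j$ in place of $j'$. It is used
there, as here, as a condition on $(b,j')$.
\end{enumerate}
\end{rems}

\section{An application}

We consider the classical example of one-dimensional homogenisation. Let
$H\coloneqq L^2(0,1)$ and $\tilde H\coloneqq H^1_0(0,1)$. Put
$\kappa_n(x)\coloneqq1$ if $\lfloor2nx\rfloor$ is even and
$\kappa_n(x)\coloneqq2$ otherwise. Let $A_nu\coloneqq-(\kappa_nu')'$ and
$Au\coloneqq-\frac43u''$, both with Dirichlet boundary conditions.

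\begin{prop}
Let $t>0$. Then $e^{-tA_n}\to e^{-tA}$ in $\LL_1(H,H_\theta)$ for all
$\theta\in(0,1)$, but $e^{-tA_n}f\to e^{-tA}f$ in $\tilde H$ only if $f=0$.
\end{prop}

\begin{proof}
We use the forms $a_n(u)=\int\kappa_n|u'|^2$, $b(u)=\int|u'|^2$ and
$a=\frac43b$ on $\tilde H$, each with the inclusion into $H$. Then $b\le a_n$,
(S) holds for every $q$, and $\|u'\|_2^2\le\|A_nu\|_2\|u\|_2$
gives~\eqref{eq:emb} with $k=1$. The projection $\pi$ of $\mathbb C$ onto the
closed unit disc satisfies
$|\pi\zeta-\pi\eta|^2\le\Real\bigl((\pi\zeta-\pi\eta)\overline{(\zeta-\eta)}\bigr)$,
and (T) follows by taking difference quotients.

Suppose that $(u_n)$ and $(A_nu_n)$ are bounded in $H$. Then $(u_n)$ and
$(\kappa_nu_n')$ are bounded in $H^1(0,1)$, so along a subsequence they
converge in $H$ to some $u\in\tilde H$ and $\sigma\in H$. Since
$1/\kappa_n\to\frac34$ weakly$^*$ in $L^\infty(0,1)$, we have
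$\sigma=\frac43u'$.

For $u_n\coloneqq R_{A_n}f$ this shows that every limit point satisfies
$u-\frac43u''=f$. Hence~\eqref{eq:weak} holds, and Corollary~\ref{cor:main}
gives the first claim.

For $u_n\coloneqq e^{-tA_n}f$ and $u\coloneqq e^{-tA}f$ it shows that
$\kappa_nu_n'\to\frac43u'$ in $H$ along a subsequence. If also $u_n'\to u'$ in
$H$, then $(\kappa_n-\frac43)u'\to0$ along that subsequence. As
$|\kappa_n-\frac43|\ge\frac13$, this forces $u=0$ and hence $f=0$.
\end{proof}

\end{document}
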